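# Counting discrete lattice orbits in the plane by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrin, Nevo, Rühr and Weiss counted a discrete planar orbit of a lattice in $\mathrm{SL}_2(\mathbb R)$, assuming trivial residual spectrum, in dilates of ellipses, sectors and smooth star-shaped sets. Their error terms are $O(R^{4/3})$, $O(R^{8/5})$ and $O(R^{12/7+\varepsilon})$. We give one short proof of all three estimates, and it improves the last two to $O(R^{3/2})$. The proof needs no contour shift, no growth estimate for Eisenstein series, and no Fourier expansion in the angle.

## 1. Introduction

Let $\Gamma$ be a non-uniform lattice in $G=\mathrm{SL}_2(\mathbb R)$, and let $Y=\Gamma v\subset\mathbb R^2\setminus\{0\}$ be a discrete orbit. Thus $v$ is fixed by a nontrivial unipotent element of $\Gamma$ and determines a cusp. The Eisenstein series of this cusp is
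$$E(g,s)=\sum_{y\in Y}|gy|^{-2s}.$$
It depends on $g$ only through the point $g^{-1}i$ of the upper half-plane $\mathbb H$. We quote two classical results.

**Selberg's theorem** [Iw, Ch. 6]. *The series converges locally uniformly for $\operatorname{Re}s>1$ and continues meromorphically in $s$, locally uniformly in $g$. Its poles in $[\frac12,\infty)$ are finitely many points $1=s_0>s_1>\dots>s_\ell>\frac12$. They are simple, with residues smooth in $g$. The residue at $1$ is a constant $\pi c>0$, given by (1) below.*

**Landau's theorem** [Wi, Ch. II, §5]. *Let $\phi\ge0$ be measurable. Suppose that $\int_1^\infty\phi(T)T^{-2s}\,\frac{dT}{T}$ converges for large $s$ and continues holomorphically to a neighbourhood of the real ray $(\sigma,\infty)$. Then the integral converges for all $s>\sigma$.*

One says that $Y$ has *trivial residual spectrum* if $\ell=0$.

Call a bounded set $S\subset\mathbb R^2$ *regular* if the $\eta$-neighbourhood of $\partial S$ has area $O(\eta)$ for $0<\eta\le1$. This holds whenever $\partial S$ lies in finitely many rectifiable curves. Examples are sectors, their linear images, and star-shaped sets with piecewise Lipschitz radial function. We write $|S|$ for area.

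**Theorem 1.** *Suppose that $Y$ has trivial residual spectrum. Then for $R\ge1$,*
$$\#(Y\cap RS)=c|S|R^2+\begin{cases}O(R^{4/3})&\text{if $S$ is an ellipse centred at }0,\\ O(R^{3/2})&\text{if $S$ is regular.}\end{cases}$$
*The implied constants depend on $Y$ and $S$.*

The proof occupies §§2–4. Section 5 is a supplement that removes the spectral hypothesis.

**Theorem 2.** *Suppose that $\ell\ge1$, and let $R\ge1$.*

*(a) If $S=\{x:|g_0x|\le1\}$ with $g_0\in G$, then*
$$\#(Y\cap RS)=\sum_{j=0}^{\ell}R^{2s_j}\operatorname*{Res}_{s=s_j}\frac{E(g_0,s)}{s}+O(R^{4/3}).$$

*(b) If $S$ is regular, then $\#(Y\cap RS)=c|S|R^2+O(R^{1+s_1})$.*

### Previous results

Veech [V1] proved the asymptotic formula for discs. In [V2] he recorded Sarnak's observation that work of Selberg and Good [Go] gives the error $O(R^{4/3})$. Burrin, Nevo, Rühr and Weiss [BNRW] found a simpler proof and treated other shapes. Their error exponents compare with ours as follows.

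| Shape | [BNRW] | This paper |
|---|---|---|
| Centred ellipse | $4/3$ (Theorems 2.4, 4.1) | $4/3$ |
| Sector of a centred ellipse | $8/5$ (Theorem 2.6) | $3/2$ |
| Smooth star shape | $12/7+\varepsilon$ (Theorem 2.6) | $3/2$ |
| Piecewise Lipschitz star shape, $\Gamma$ tempered | $7/4+\varepsilon$ (Theorem 2.7) | $3/2$ |

Their Theorem 2.6 also assumes that $-I\in\Gamma$ and imposes the spectral hypothesis in every even weight. We use neither assumption.

For arbitrary $\Gamma$, their Theorem 2.7 gives a power saving that depends on the spectral gap. Our theorems contain this too: each $s_j(1-s_j)$ is a Laplace eigenvalue, so the gap bounds $s_1$ away from $1$, and $\ell=0$ when $\Gamma$ is tempered.

I know of no later simplification of [BNRW]. The papers [BF], [KY2] and [Vo] refer to it for a fixed orbit, and their stronger estimates concern almost every translate of the orbit.

### What is new

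The proofs of Theorems 2.4 and 2.6 in [BNRW] also start from Selberg's theorem. They then smooth the count, apply Mellin inversion, and shift the contour to the critical line. This requires:

- Eisenstein series of all even weights;
- mean-square bounds on the critical line, uniform in the weight, due to Selberg and to Marklof and Strömbergsson;
- growth bounds in a vertical strip, derived in an appendix from the Maass–Selberg relations;
- Selberg's trigonometric majorants, for sectors.

We use none of these. Our proof has two steps.

1. **A variance bound from positivity (§3).** Apart from a diagonal term, the covariance of the counts at scales $R$ and $R'$ depends only on $RR'$. We can therefore replace the scales $(1,1)$ by $(1/R,R)$, apply Cauchy–Schwarz, and let $R\to\infty$ along a sequence supplied by Landau's theorem.
2. **From the variance to a fixed orbit (§4).** We apply the variance bound to the difference of two nearby sets and telescope over dyadic scales.

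To my knowledge, the argument in step 1, the use of step 2 in this problem, and the exponents $3/2$ and $1+s_1$ are new.

The variance bound itself is known by spectral methods [KM, KY1, KY2]. The unfolding in §3 is a case of the moment formulas of Veech [V3] and Burrin and Fairchild [BF]. We prove both below. Step 1 was suggested by reflection positivity and by energy conservation for the automorphic wave equation [LP]. Averaging over one small neighbourhood in $G$ is standard [EM, GN, KY1], and comparing averages at successive scales is Campanato's device [Ca].

## 2. Set-up

If $Y=-Y$, adjoin $-I$ to $\Gamma$, which does not change $Y$. After conjugating and rescaling, we may assume that $v=e_1$ and that its stabilizer in $\Gamma$ is
$$N=\{u_n:n\in\mathbb Z\},\qquad u_\tau=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}.$$
An element of $\Gamma$ taking $e_1$ to $\lambda e_1$ normalizes $N$ and conjugates $u_n$ to $u_{\lambda^2n}$, so $\lambda=\pm1$. Hence $Y$ meets the horizontal axis in $\{\pm e_1\}$ if $-I\in\Gamma$, and in $\{e_1\}$ otherwise. Let $\kappa\in\{1,2\}$ be the number of these points. The group $N$ acts freely on the rest of $Y$. Let $Y'$ be a set of representatives for these free orbits.

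**Haar measure.** Each $g\in G$ has columns $x$ and $x^*+\tau x$, where $x\neq0$, $\tau\in\mathbb R$ and $x^*=(-x_2,x_1)/|x|^2$. We use the bi-invariant Haar measure $dg=dx\,d\tau$ and put $X=G/\Gamma$. Since $g^{-1}i=-\tau+i|x|^{-2}$, this measure projects to $\pi$ times hyperbolic area.

In our normalization, $E$ is $\kappa$ times the classical Eisenstein series, whose residue at $1$ is $1/\operatorname{area}(\Gamma\backslash\mathbb H)$. Thus
$$c=\frac{\kappa}{\pi\operatorname{area}(\Gamma\backslash\mathbb H)}=\frac1{\operatorname{vol}X}.\tag{1}$$

**A Dirichlet series.** Put $Z(s)=\sum_{y\in Y'}|y_2|^{-2s}$. Summing over each $N$-orbit gives, for $\operatorname{Re}s>1$,
$$\int_0^1E(u_\tau,s)\,d\tau=\kappa+Z(s)\int_{\mathbb R}\frac{d\tau}{(1+\tau^2)^s}.$$
In particular $Z$ converges there, so only finitely many $y\in Y'$ have $|y_2|$ below any given bound.

The last integral is holomorphic for $\operatorname{Re}s>\frac12$. It equals $\pi$ at $s=1$ and is at least $2/(2s-1)$ for real $s>\frac12$. By Selberg's theorem, $Z$ is therefore meromorphic for $\operatorname{Re}s>\frac12$, its real poles there are simple and lie among the $s_j$, and
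$$\operatorname*{Res}_{s=1}Z(s)=c,\qquad Z(s)=O(2s-1)\quad\text{as }s\downarrow\tfrac12.\tag{2}$$

## 3. The variance bound

Let $\mathcal F$ be the space of bounded real Borel functions on $\mathbb R^2$ with bounded support. For $f\in\mathcal F$, define functions on $X$ by
$$\Theta f(g)=\sum_{y\in Y}f(gy),\qquad Pf=\Theta f-c\int f.$$
The map $P$ is linear and equivariant: $P(f\circ h)(g)=Pf(hg)$ for $h\in G$.

Put $f_R(x)=f(x/R)$. Let $\tilde f(x)=f(x)+f(-x)$ if $\kappa=2$, and $\tilde f=f$ if $\kappa=1$. Norms and inner products of functions are taken in $L^2(\mathbb R^2)$ or $L^2(X)$.

**Lemma 3.** *Let $f\in\mathcal F$ be supported in $\{|x|\le\rho\}$. There is a locally bounded measurable function $B$ on $(0,\infty)$ with the following properties.*

*(i) For all $R,R'>0$,*
$$\langle Pf_R,Pf_{R'}\rangle=\langle f_R,\tilde f_{R'}\rangle+B(RR').\tag{3}$$

*(ii) $B(T)\le0$ for $T\le T_0$, where $T_0>0$ depends only on $Y$ and $\rho$.*

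*(iii) The integral $\widehat B(s)=\int_1^\infty B(T)T^{-2s}\frac{dT}T$ converges absolutely for $\operatorname{Re}s>1$ and continues meromorphically to $\operatorname{Re}s>\frac12$. Its real poles are simple and lie among $s_1,\dots,s_\ell$. It stays bounded as $s\downarrow\frac12$.*

*Proof.* The group $G$ acts transitively on pairs of vectors $(p,q)$ with a given determinant $t\ne0$. Hence
$$J(t)=\int_Gf(gp)f(gq)\,dg$$
depends only on $t$. Exchanging $p$ and $q$ shows that $J$ is even. Taking $(p,q)=(e_1,te_2)$ gives
$$J(t)=\int_{\mathbb R^2}f(x)\int_{\mathbb R}f\big(t(x^*+\tau x)\big)\,d\tau\,dx.$$
The inner integral is $O\big(1/(|t||x|)\big)$. For fixed $x$, the map $(t,\tau)\mapsto t(x^*+\tau x)$ parametrizes $\mathbb R^2\setminus\mathbb Rx$ with Jacobian $|t|$. Therefore
$$J(t)=O(1/|t|),\qquad J(t)=0\ \text{ for }|t|>\rho^2,\qquad\int_0^\infty J(t)\,t\,dt=\frac12\Big(\int f\Big)^2.\tag{4}$$

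For a function $F$ on $X$, unfolding gives
$$\int_X\Theta f\cdot F=\int_{G/N}f(ge_1)F(g)\,dg.$$
With $F=1$ this says that $\int_X\Theta f=\int f$. Next apply it to $f_R$ and
$$F(g)=\Theta f_{R'}(g)=\tilde f_{R'}(ge_1)+\sum_{y\in Y'}\sum_{n\in\mathbb Z}f_{R'}(gu_ny).$$
The sum over $n$ unfolds $G/N$ to $G$. Since $\det(e_1/R,\,y/R')=y_2/(RR')$, we obtain
$$\langle\Theta f_R,\Theta f_{R'}\rangle=\langle f_R,\tilde f_{R'}\rangle+W(RR'),\qquad W(T)=\sum_{y\in Y'}J(|y_2|/T).$$
By (4), the sum defining $W$ is finite for bounded $T$ and vanishes for $T<\rho^{-2}\min_{y\in Y'}|y_2|$. The same computation for $|f|$ justifies the unfolding and shows that $\Theta f_R\in L^2(X)$. By (1), statements (i) and (ii) hold with
$$B(T)=W(T)-cT^2\Big(\int f\Big)^2.$$

For (iii), put $M(s)=\int_0^\infty J(t)t^{2s-1}dt$. By (4), $M$ is holomorphic for $\operatorname{Re}s>\frac12$, is $O\big(1/(2s-1)\big)$ as $s\downarrow\frac12$, and satisfies $M(1)=\frac12(\int f)^2$. For $\operatorname{Re}s>1$, termwise integration gives
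$$\widehat B(s)=Z(s)M(s)-\frac{c(\int f)^2}{2s-2}-\int_0^1W(T)T^{-2s}\frac{dT}T.$$
The last term is entire. By (2), the poles at $s=1$ cancel, and $ZM$ stays bounded as $s\downarrow\frac12$. ∎

**Proposition 4.** *If $Y$ has trivial residual spectrum, then $\|Pf\|\le2\|f\|$ for all $f\in\mathcal F$.*

*Proof.* Put $A=\langle f,\tilde f\rangle$, so that $0\le A\le2\|f\|^2$. By (3),
$$\|Pf_R\|^2=AR^2+B(R^2).\tag{5}$$
In particular $AT+B(T)\ge0$. The transform of this function is $A/(2s-1)+\widehat B(s)$, which has no pole on $(\frac12,\infty)$. By Landau's theorem, the integral defining $\widehat B(s)$ converges for all $s>\frac12$. Since it stays bounded as $s\downarrow\frac12$, we must have $\liminf_{T\to\infty}B(T)/T\le0$.

By (5) and Lemma 3(ii), there is thus a sequence $R\to\infty$ along which
$$\|Pf_R\|^2\le(A+o(1))R^2,\qquad\|Pf_{1/R}\|^2\le AR^{-2}.$$
Also $\langle f_{1/R},\tilde f_R\rangle=O(R^{-2})$, because $f_{1/R}$ is supported in a set of area $O(R^{-2})$. Now apply (3) at the scales $1/R$ and $R$, followed by Cauchy–Schwarz:
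$$B(1)=\langle Pf_{1/R},Pf_R\rangle+o(1)\le A+o(1).$$
Hence $\|Pf\|^2=A+B(1)\le2A\le4\|f\|^2$. ∎

## 4. Proof of Theorem 1

**Neighbourhoods.** For $0<\eta\le2$ we choose increasing compact neighbourhoods $U_\eta$ of $I$ in $G$, together with an integer $d$.

- *For a regular set $S$,* let $U_\eta$ be the closed ball of radius $\eta$ about $I$ in a left-invariant Riemannian metric, and let $d=3$.
- *For a centred ellipse $S$,* let $U_\eta=\{g:g\overline S\subset e^\eta\overline S\}$, and let $d=2$. This set is conjugate to $\{g:\|g\|_{\rm op}\le e^\eta\}$, which is the preimage under $g\mapsto g^{-1}i$ of the hyperbolic disc of radius $2\eta$ about $i$.

In both cases
$$U_\eta^{-1}=U_\eta,\qquad U_\eta U_{\eta'}\subset U_{\eta+\eta'},\qquad\operatorname{vol}U_\eta\asymp\eta^d.$$
Define a compact set $S_\eta^+$ and an open set $S_\eta^-$ by
$$S_\eta^+=U_\eta\overline S,\qquad S_\eta^-=\{x:U_\eta x\subset\operatorname{int}S\}.$$
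Then $S^-_\eta\subset S\subset S^+_\eta$ and
$$|S_\eta^+\setminus S_\eta^-|\ll\eta.\tag{6}$$
Indeed, in the first case every point of this difference is within $O(\eta)$ of $\partial S$. In the second case $S^\pm_\eta=e^{\pm\eta}S$ up to boundary points.

**Telescoping.** Fix a dyadic number $\delta=2^{-k}\le1$, and let $D$ be either $S_\delta^+$ or $S_\delta^-$. Put
$$F(g)=P\mathbf 1_{RD}(g)=\#(gY\cap RD)-c|D|R^2,$$
and let $m(\eta)$ be the mean of $F$ over $U_\eta$. The map $U_1\to X$ has bounded multiplicity, so Proposition 4 gives $|m(1)|\ll R$.

Let $\delta\le\eta\le\frac12$ and $h\in U_{3\eta}$. Both $D$ and $h^{-1}D$ contain $S^-_{4\eta}$ and are contained in $S^+_{4\eta}$. By equivariance, Proposition 4 and (6),
$$\int_{U_1}|F(hg)-F(g)|^2\,dg\ll\big\|P(\mathbf 1_{Rh^{-1}D}-\mathbf 1_{RD})\big\|^2\ll R^2\eta.$$
If $g\in U_\eta$ and $g'\in U_{2\eta}$, then $g'=hg$ with $h\in U_{3\eta}$. So Cauchy–Schwarz gives
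$$
\begin{aligned}
|m(2\eta)-m(\eta)|^2
&\ll\eta^{-2d}\int_{U_\eta}\int_{U_{2\eta}}|F(g')-F(g)|^2\,dg'\,dg\\
&\le\eta^{-2d}\int_{U_{3\eta}}\int_{U_1}|F(hg)-F(g)|^2\,dg\,dh\ \ll\ R^2\eta^{1-d}.
\end{aligned}
$$
Take square roots and sum over $\eta=\delta,2\delta,\dots,\frac12$. Since $d>1$, we get
$$|m(\delta)|\ll R\,\delta^{(1-d)/2}.\tag{7}$$

**Conclusion.** For every $g\in U_\delta$,
$$\#(gY\cap RS_\delta^-)\le\#(Y\cap RS)\le\#(gY\cap RS_\delta^+).\tag{8}$$
Average over $g\in U_\delta$, and use (6) and (7) for both choices of $D$. This gives
$$\big|\#(Y\cap RS)-c|S|R^2\big|\ll R^2\delta+R\,\delta^{(1-d)/2}.$$
Choose $\delta\asymp R^{-2/(d+1)}$. The error is then $O(R^{2d/(d+1)})$, which is $O(R^{4/3})$ for $d=2$ and $O(R^{3/2})$ for $d=3$. ∎

## 5. Supplement: nontrivial residual spectrum

We remove the poles one at a time while preserving the form of (3).

**Lemma 5.** *There are linear equivariant maps $Q_1,\dots,Q_\ell:\mathcal F\to L^2(X)$, with $Q_jf_R=R^{2s_j}Q_jf$, such that the following holds for $0\le j\le\ell$ and $f\in\mathcal F$. Put*
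$$P_j=P-\sum_{k=1}^jQ_k,\qquad B_j(T)=B(T)-\sum_{k=1}^j\|Q_kf\|^2T^{2s_k}.$$
*Then $P_j$ and $B_j$ satisfy (3), and $\widehat B_j$ has no pole at $s_1,\dots,s_j$.*

*Proof.* The case $j=0$ is Lemma 3. Assume the case $j-1$ and put $\sigma=s_j$. Near $\sigma$,
$$\widehat B_{j-1}(s)=\frac\beta{2s-2\sigma}+(\text{holomorphic})\tag{9}$$
for some real $\beta$.

Apply Landau's theorem to $AT+B_{j-1}(T)=\|P_{j-1}f_{\sqrt T}\|^2$. For every $s>\sigma$, it shows that $\widehat B_{j-1}(s)$ converges absolutely and that $\int_1^\infty\|P_{j-1}f_R\|^2R^{-4s}\frac{dR}R<\infty$. By Cauchy–Schwarz, the integral
$$\Phi_s=(2s-2\sigma)\int_1^\infty P_{j-1}f_R\;R^{-2s}\frac{dR}R\tag{10}$$
then converges absolutely in $L^2(X)$ for every $s>\sigma$.

We compute $\langle\Phi_s,\Phi_{s'}\rangle$ from (3). The diagonal term is $O(RR')$, so its double integral is bounded, because $\sigma>\frac12$. In the other term substitute $T=RR'$. For distinct $s,s'$ slightly larger than $\sigma$, (9) gives
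$$
\begin{aligned}
\langle\Phi_s,\Phi_{s'}\rangle&=(2s-2\sigma)(2s'-2\sigma)\left(\frac{\widehat B_{j-1}(s)-\widehat B_{j-1}(s')}{2s'-2s}+O(1)\right)\\
&=\beta+O\big((s-\sigma)(s'-\sigma)\big).
\end{aligned}
$$
By continuity the final estimate also holds for $s=s'$. Hence $\|\Phi_s-\Phi_{s'}\|\to0$ as $s,s'\downarrow\sigma$.

Define $Q_jf=\lim_{s\downarrow\sigma}\Phi_s$. This map is linear and equivariant, and $\|Q_jf\|^2=\beta$. By (9), $\widehat B_j$ has no pole at $\sigma$.

The limit is unchanged if the lower endpoint in (10) is replaced by any other positive number. A change of variable therefore gives $Q_jf_R=R^{2\sigma}Q_jf$. Likewise, (3) and (9) give
$$\langle Q_jf,P_{j-1}f_{R'}\rangle=\lim_{s\downarrow\sigma}(2s-2\sigma)\int_1^\infty B_{j-1}(RR')R^{-2s}\frac{dR}R=\beta\,(R')^{2\sigma}.$$
Expanding the inner product, we find
$$\langle P_jf_R,P_jf_{R'}\rangle=\langle P_{j-1}f_R,P_{j-1}f_{R'}\rangle-\beta(RR')^{2\sigma},$$
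which is (3) for $P_j$ and $B_j$. ∎

Now $\widehat B_\ell$ has no pole on $(\frac12,\infty)$ and stays bounded as $s\downarrow\frac12$. Also $B_\ell\le B\le0$ on $(0,T_0]$. The proof of Proposition 4 thus applies unchanged and gives
$$\|P_\ell f\|\le2\|f\|.\tag{11}$$

*Proof of Theorem 2(a).* Let $f=\mathbf 1_S$ and $a_j(g)=\operatorname{Res}_{s=s_j}E(g_0g,s)/s$, so that $a_0=c|S|$. For $\operatorname{Re}s>1$,
$$\int_0^\infty\Theta f_R(g)\,R^{-2s}\frac{dR}R=\frac{E(g_0g,s)}{2s}.$$
Pair this identity with a function in $C_c(X)$. The range $R\le1$ contributes an entire function of $s$. Replacing $\Theta$ by $P_{j-1}$ in the range $R\ge1$ subtracts multiples of $1/(s-s_k)$ with $k<j$. Neither change affects the residue at $s_j$. By analytic continuation and (10), it follows that $Q_jf=a_j$.

Run the ellipse case of §4 with $P_\ell$ in place of $P$. By (11), estimate (7) still holds. For almost every $g\in U_\delta$ we now have
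$$
\begin{aligned}
F(g)&=\#(gY\cap RD)-\sum_{j=0}^\ell a_j(g)(e^{\pm\delta}R)^{2s_j}\\
&=\#(gY\cap RD)-\sum_{j=0}^\ell a_j(I)R^{2s_j}+O(R^2\delta).
\end{aligned}
$$
The second equality holds because $a_j(g)$ is a smooth function of the point $(g_0g)^{-1}i$, which lies within distance $2\delta$ of $g_0^{-1}i$. Averaging (8) gives the error $O(R^2\delta+R\delta^{-1/2})$. Take $\delta\asymp R^{-2/3}$. ∎

*Proof of Theorem 2(b).* Let $f\in\mathcal F$ be supported in a fixed disc containing $S_2^+$. By Lemma 5 and Lemma 3(ii),
$$0\le\|P_\ell f_{\sqrt{T_0}}\|^2\le2T_0\|f\|^2-\sum_{j=1}^\ell\|Q_jf\|^2T_0^{2s_j}.$$
Hence $\|Q_jf\|\ll\|f\|$, uniformly for such $f$. Together with (11), this gives
$$\|Pf_R\|\le2R\|f\|+\sum_{j=1}^\ell R^{2s_j}\|Q_jf\|\ll R^{2s_1}\|f\|\qquad(R\ge1).$$
Use this bound in place of Proposition 4 in §4, with $d=3$. The error becomes $O(R^2\delta+R^{2s_1}\delta^{-1})$. Take $\delta\asymp R^{s_1-1}$. ∎
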